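# A short elementary proof of quasi-invariance of Gaussian measures for the cubic fourth order NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Tzvetkov proved that the Gaussian measures $\mu_s$, $s>3/4$, are quasi-invariant under the cubic fourth order Schrödinger flow on the circle. We give a short, self-contained proof in the optimal range $s>1/2$. Everything, including the construction of the flow on $L^2$, follows from one inequality. That inequality is proved by one integration by parts in time and Cauchy–Schwarz.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$, with the measure $dx/2\pi$, consider
$$
i\partial_tu=\partial_x^4u\pm|u|^2u \tag{1}
$$
with either sign. A *solution* on an interval $I$ is a function $u\in C(I;L^2)\cap L^4_{\rm loc}(I\times\mathbb T)$ that satisfies (1) in the sense of distributions. The equation has a global flow $\Phi_t$ on $L^2(\mathbb T)$. This was shown in [OT], and we reprove it in Section 5.

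Write $\langle x\rangle=(1+x^2)^{1/2}$. For $s>1/2$, let $\mu_s$ be the law on $L^2(\mathbb T)$ of
$$
\sum_{n\in\mathbb Z}\frac{g_n}{\langle n\rangle^{s}}e^{inx},
$$
where the real and imaginary parts of the $g_n$ are independent standard Gaussians.

**Theorem.** *For every $s>1/2$ and $t\in\mathbb R$, the measures $(\Phi_t)_*\mu_s$ and $\mu_s$ are mutually absolutely continuous.*

This contains the main theorem of [OT], which is the case $s>3/4$. For $s\le1/2$ the random series is almost surely not in $L^2$.

### Previous proofs

Oh and Tzvetkov [OT] use a gauge transformation, a modified energy estimated with the divisor bound, weighted Gaussian measures, large deviations and Yudovich's argument. Oh, Sosoe and Tzvetkov [OST] reached $s>1/2$ by an infinite sequence of normal form reductions. Forlano and Trenberth [FT] reached $s>2/3$ without an infinite iteration.

Debussche and Tsutsumi [DT], working with third order dispersion, estimated the transported density directly along trajectories. They noted that their method simplifies [OST]. Forlano and Seong [FS] proved quasi-invariance for $s>1/2$ and every dispersion $|n|^{2\alpha}$ with $\alpha\ge1$. They also combined the method with the localization to balls of Planchon, Tzvetkov and Visciglia [PTV], which avoids exponential moment bounds. For a renormalized equation there are also results below $L^2$ [OS, FTo], which we do not address.

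The simplest earlier route that I know is that of [DT, FS]. It has three parts:

- **(a)** The Cauchy theory in Bourgain's spaces $X^{s,b}$ [B]: linear estimates, the $L^4$ Strichartz estimate, a contraction argument, persistence of regularity, and convergence of Galerkin approximations.
- **(b)** A separate multilinear estimate in those spaces for the increment of $\|u\|_{H^s}^2$.
- **(c)** A finite-dimensional change of variables and a passage to the limit.

### What is new

The statement is known, and the contribution is the proof. We keep the easy step (c) and derive both (a) and (b) from the elementary Lemma 1. Two observations make this possible.

1. After one integration by parts, the multiplier is square summable over the whole frequency lattice. So no frequency decomposition is needed, and for $s\le1$ the nonlinearity only has to be bounded in $L^1_{t,x}$.
2. The same inequality, with a different multiplier, supplies that $L^1_{t,x}$ bound. It also gives persistence of regularity, compactness and uniqueness.

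We quote no result about dispersive equations, not even well-posedness or a Strichartz estimate. Beyond basic real analysis and measure theory, we use only Liouville's theorem for Hamiltonian ODEs and the fact that $H^\sigma(\mathbb T)$ is an algebra for $\sigma>1/2$. The only probabilistic estimate is a second moment.

Several devices are borrowed. Integration by parts in time is the normal form method of [BIT, GKO, OT], and it is combined with Cauchy–Schwarz in [GKO, OW]. Symmetrization and formula (2) come from the $I$-method [CKSTT] and were used for this problem in [FT, FS]. The factorization (3) appears in [OT]. Deriving a space-time bound by differentiating a quartic functional is in the spirit of interaction Morawetz estimates, as in [PV]. Section 4 follows [PTV, FS], with the limit taken against continuous test functions as in [TV].

### Notation

We write $f_n$ for Fourier coefficients and $\|f\|_p$ for the norm of $L^p(\mathbb T)$. Set
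$$
\|f\|_{H^\sigma}^2=\sum_n\langle n\rangle^{2\sigma}|f_n|^2,\qquad |f|_\sigma=\sup_n\,\langle n\rangle^\sigma|f_n|.
$$
Then $|f|_\sigma\le\|f\|_{H^\sigma}$ and $|f|_0\le\|f\|_1$. Let $P_N$ be the projection onto $E_N=\operatorname{span}\{e^{inx}:|n|\le N\}$.

Fix an arbitrary $T>0$. All times lie in $[-T,T]$. Constants $C$ may depend on $T$ and on the Sobolev exponents, and constants $C_R$ may also depend on $R$. No constant depends on $N$.

## 2. The basic inequality

Let $\Gamma=\{\mathbf n\in\mathbb Z^4:n_1-n_2+n_3-n_4=0\}$. Any three coordinates parametrize $\Gamma$ by $\mathbb Z^3$. Hence, with $|\mathbf n|$ the Euclidean norm,
$$
\sum_{\mathbf n\in\Gamma\setminus\{0\}}|\mathbf n|^{-4}<\infty.
$$

On $\Gamma$ put $p=n_2-n_1$ and $q=n_4-n_1$, so that $n_3=n_1+p+q$. For $a\in C^2(\mathbb R)$, the fundamental theorem of calculus gives
$$
[a](\mathbf n):=a(n_1)-a(n_2)+a(n_3)-a(n_4)=pq\int_0^1\!\!\int_0^1a''(n_1+\theta p+\eta q)\,d\theta\,d\eta. \tag{2}
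$$
Let $\Omega=[x^4]$ and $c=(n_1+n_3)/2$. The four frequencies are $c\pm\frac{p+q}2$ and $c\pm\frac{p-q}2$, so $|\mathbf n|^2=4c^2+p^2+q^2$. Evaluating (2) gives
$$
\Omega=pq\,(12c^2+p^2+q^2),\qquad\text{hence}\qquad|\Omega|\ge|pq|\,|\mathbf n|^2. \tag{3}
$$

For $m:\Gamma\to\mathbb R$ and $w\in E_N$, define the finite sum
$$
\Lambda_m(w)=\sum_{\mathbf n\in\Gamma}m(\mathbf n)\,w_{n_1}\overline{w_{n_2}}\,w_{n_3}\overline{w_{n_4}}.
$$

**Lemma 1.** *Let $\sigma\ge0$, and suppose that $|m(\mathbf n)|\le|pq|\prod_{j=1}^4\langle n_j\rangle^\sigma$. Let $I\subset[-T,T]$ be a closed interval and let $w:I\to E_N$ be absolutely continuous. Put $F=i\partial_tw-\partial_x^4w$ and $W=\sup_I\|w\|_{H^\sigma}$. Then*
$$
\Big|\int_I\Lambda_m(w)\,dt\Big|\le CW^3\Big(W+\int_I|F|_\sigma\,dt\Big). \tag{4}
$$

*Proof.* Put $b=m/\Omega$ where $pq\ne0$, and $b=0$ elsewhere. Then $b\,\Omega=m$ on all of $\Gamma$. By (3), $|b|\le|\mathbf n|^{-2}\prod_j\langle n_j\rangle^\sigma$ for $\mathbf n\neq0$. Since $\partial_tw_n=-in^4w_n-iF_n$,
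$$
\frac d{dt}\Lambda_b(w)=-i\Lambda_m(w)+\mathcal R, \tag{5}
$$
where $\mathcal R$ consists of four copies of $\Lambda_b(w)$, each with one factor $w$ replaced by $-iF$. For any $f\in E_N$, Cauchy–Schwarz gives
$$
\sum_\Gamma|b|\,|w_{n_1}w_{n_2}w_{n_3}f_{n_4}|
\le|f|_\sigma\Big(\sum_{\Gamma\setminus\{0\}}|\mathbf n|^{-4}\Big)^{1/2}\|w\|_{H^\sigma}^3,
$$
and likewise with $f$ in any other position. Thus $|\Lambda_b(w)|\le CW^4$ and $|\mathcal R|\le CW^3|F|_\sigma$. Now integrate (5) over $I$. ∎

**Corollary 2.** *For $w$ and $F$ as in Lemma 1, and $W=\sup_I\|w\|_2$,*
$$
\int_I\|w\|_4^4\,dt\le CW^3\Big(W+\int_I|F|_0\,dt\Big). \tag{6}
$$

*Proof.* We have $\|w\|_4^4=\Lambda_1(w)$. The terms with $pq=0$ sum to $2\|w\|_2^4-\sum_n|w_n|^4\le2W^4$. For the other terms, apply Lemma 1 with $\sigma=0$ and $m=\mathbf 1_{pq\ne0}\le|pq|$. ∎

## 3. The Galerkin flow

Consider the ODE on $E_N$
$$
i\partial_tu=\partial_x^4u+F,\qquad F=\pm P_N(|u|^2u). \tag{7}
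$$
For a real weight $a$, its solutions satisfy
$$
\frac d{dt}\sum_na(n)|u_n|^2=\pm2\operatorname{Im}\Lambda_{a(n_4)}(u)=\mp\tfrac12\operatorname{Im}\Lambda_{[a]}(u). \tag{8}
$$
The second equality holds because the monomial $u_{n_1}\overline{u_{n_2}}u_{n_3}\overline{u_{n_4}}$ is unchanged by $n_1\leftrightarrow n_3$ and by $n_2\leftrightarrow n_4$, and is conjugated by $(n_1,n_3)\leftrightarrow(n_2,n_4)$.

Taking $a=1$ shows that $\|u\|_2$ is conserved, so (7) has a global flow $\Phi_t^N$. The system is Hamiltonian: $i\partial_tu_n=\partial H/\partial\overline{u_n}$ with $H=\sum n^4|u_n|^2\pm\frac12\|u\|_4^4$. By Liouville's theorem, $\Phi^N_t$ preserves Lebesgue measure on $E_N$.

**Lemma 3.** *Let $u$ solve (7).*

*(i) If $\|u(0)\|_2\le R$, then*
$$
\int_{-T}^T\big(\|u\|_4^4+|F|_0^2\big)\,dt\le C_R. \tag{9}
$$

*(ii) Let $\sigma\ge0$ and $W=\sup_{[-T,T]}\|u\|_{H^\sigma}$. If $a\in C^2(\mathbb R)$ is real and $|a''(x)|\le A\langle x\rangle^{2\sigma}$, then*
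$$
\Big|\sum_na(n)\big(|u_n(t)|^2-|u_n(0)|^2\big)\Big|\le CAW^3\Big(W+\int_{-T}^T|F|_\sigma\,dt'\Big). \tag{10}
$$
*If $\sigma=0$ and $\|u(0)\|_2\le R$, the right side is at most $C_RA$.*

*Proof.* (i) Let $X=\int_{-T}^T\|u\|_4^4\,dt$, which is finite. We have
$$
|F|_0\le\|u\|_3^3\le R\|u\|_4^2.
$$
So (6) and Cauchy–Schwarz in time give $X\le CR^4(1+X^{1/2})$. Hence $X\le C_R$, and (9) follows.

(ii) On $\Gamma$, the largest $|n_j|$ is at most three times the second largest. Therefore $\max_j\langle n_j\rangle^2\le3\prod_j\langle n_j\rangle$. The argument of $a''$ in (2) lies between $\min_jn_j$ and $\max_jn_j$, so
$$
|[a]|\le3^\sigma A\,|pq|\prod_j\langle n_j\rangle^\sigma.
$$
Integrate (8) and apply Lemma 1 to get (10). The last assertion follows from (9) and conservation of $\|u\|_2$. ∎

We can now bound the increment of $\|u\|_{H^s}^2$ in terms of a norm that is finite $\mu_s$-almost surely.

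**Proposition 4.** *For each $s>1/2$ there is $\sigma\in[0,s-\frac12)$ such that, for all $R>0$,*
$$
\Big|\,\|\Phi^N_tv\|_{H^s}^2-\|v\|_{H^s}^2\Big|\le C_R
\qquad\text{whenever }v\in E_N,\ \|v\|_{H^\sigma}\le R,\ |t|\le T. \tag{11}
$$

*Proof.* Let $u(t)=\Phi_t^Nv$ and $a(x)=\langle x\rangle^{2s}$. Since $|a''(x)|\le C\langle x\rangle^{2s-2}$, estimate (10) applies for any $\sigma\ge\max(0,s-1)$. We use induction on $\lceil s\rceil$.

If $s\le1$, take $\sigma=0$. Then (11) is the last assertion of Lemma 3.

If $s>1$, take $\sigma=\max(s/2,\,s-1)$. Then $\frac12<\sigma<s-\frac12$ and $\lceil\sigma\rceil=\lceil s\rceil-1$. The induction hypothesis, with $\sigma$ in place of $s$, gives $W^2\le R^2+C_R$. Since $H^\sigma$ is an algebra, $|F|_\sigma\le\||u|^2u\|_{H^\sigma}\le CW^3$. So (10) gives (11). ∎

## 4. Proof of the theorem

We need the following facts about the flow. Section 5 derives them from Corollary 2 and Lemma 3.

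**Proposition 5.** *For each $\varphi\in L^2$, equation (1) has a unique solution $t\mapsto\Phi_t\varphi$ on $\mathbb R$ with initial value $\varphi$. The maps $\Phi_t$ form a group of homeomorphisms of $L^2$. For every $t$ and $\varphi$, we have $\Phi_t^NP_N\varphi\to\Phi_t\varphi$ in $L^2$.*

Fix $s>1/2$ and $t\in\mathbb R$, and take $T>|t|$. Let $\sigma$ be as in Proposition 4, let $K$ be the constant $C_R$ in (11), and put
$$
B_R=\{\varphi\in L^2:\|\varphi\|_{H^\sigma}\le R\}.
$$
Note that $P_NB_R\subset B_R$. Under $\mu_s$, the law of $P_N\varphi$ is $Z_N^{-1}e^{-\frac12\|v\|_{H^s}^2}\,dv$ on $E_N$, where $Z_N$ is a normalizing factor.

Let $f\ge0$ be bounded and continuous on $L^2$. By (11) and the invariance of Lebesgue measure,
$$
\begin{aligned}
\int_{B_R}f(\Phi_t^NP_N\varphi)\,d\mu_s(\varphi)
&\le Z_N^{-1}\int_{E_N\cap B_R}f(\Phi^N_tv)\,e^{-\frac12\|v\|_{H^s}^2}\,dv\\
&\le e^{K/2}Z_N^{-1}\int_{E_N}f(\Phi^N_tv)\,e^{-\frac12\|\Phi_t^Nv\|_{H^s}^2}\,dv\\
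&=e^{K/2}\int f(P_N\varphi)\,d\mu_s(\varphi).
\end{aligned}
$$
Let $N\to\infty$. Proposition 5 and dominated convergence give
$$
\int_{B_R}f\circ\Phi_t\,d\mu_s\le e^{K/2}\int f\,d\mu_s.
$$
For a closed set $S\subset L^2$, take $f=(1-k\operatorname{dist}(\cdot,S))_+$ and let $k\to\infty$. This gives
$$
\mu_s(B_R\cap\Phi_t^{-1}S)\le e^{K/2}\mu_s(S). \tag{12}
$$
Finite Borel measures on a metric space are inner regular with respect to closed sets, so (12) holds for all Borel sets $S$.

Since $\sigma<s-\frac12$,
$$
\int\|\varphi\|_{H^\sigma}^2\,d\mu_s=2\sum_n\langle n\rangle^{2\sigma-2s}<\infty.
$$
Thus $\mu_s(B_R)\to1$ as $R\to\infty$, and (12) shows that $\mu_s(S)=0$ implies $\mu_s(\Phi_t^{-1}S)=0$. The converse is the same implication at time $-t$, applied to the set $\Phi_t^{-1}S$. ∎

## 5. Construction of the flow

We prove Proposition 5.

**Uniqueness and stability.** Let $u,v$ be solutions on $[-T,T]$ and put $w=u-v$. Then $i\partial_tw-\partial_x^4w=G$, where $G=\pm(|u|^2u-|v|^2v)$ satisfies
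$$
|G|\le h|w|,\qquad h=2(|u|^2+|v|^2)\in L^2([-T,T]\times\mathbb T).
$$
Let $I$ be a closed subinterval with $\|h\|_{L^2(I\times\mathbb T)}\le\delta\le1$, and let $W=\sup_I\|w\|_2$. The function $P_Nw$ is absolutely continuous in time, and its forcing term $P_NG$ satisfies
$$
\int_I|P_NG|_0\,dt\le\|G\|_{L^1(I\times\mathbb T)}\le CW.
$$
By Corollary 2, $\|P_Nw\|_{L^4(I\times\mathbb T)}\le CW$. By Fatou's lemma, $w$ obeys the same bound.

We have $\frac d{dt}\|P_Nw\|_2^2=2\operatorname{Im}\int_{\mathbb T}G\,\overline{P_Nw}$. For $t_0,t\in I$, Hölder's inequality therefore gives
$$
\|P_Nw(t)\|_2^2\le\|w(t_0)\|_2^2+2\int_I\!\int_{\mathbb T}h\,|w|\,|P_Nw|\le\|w(t_0)\|_2^2+C\delta W^2.
$$
Fix $\delta=\delta(T)$ with $C\delta\le\frac12$. Letting $N\to\infty$ and taking the supremum over $t\in I$, we get $W^2\le2\|w(t_0)\|_2^2$.

We can split $[-T,T]$ into $k\le1+\delta^{-2}\|h\|^2_{L^2([-T,T]\times\mathbb T)}$ such intervals. Hence
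$$
\sup_{|t|\le T}\|u(t)-v(t)\|_2^2\le2^k\,\|u(0)-v(0)\|_2^2. \tag{13}
$$
In particular, solutions are unique.

**Existence and convergence.** Let $\|\varphi\|_2\le R$ and $u^N(t)=\Phi^N_tP_N\varphi$. The weight $a(x)=x^2/(M^2+x^2)$ satisfies $|a''|\le2M^{-2}$, and $a(x)\ge\frac12$ for $|x|\ge M$. Lemma 3(ii) with $\sigma=0$ gives
$$
\tfrac12\|(1-P_M)u^N(t)\|_2^2\le\sum_n\frac{n^2}{M^2+n^2}|\varphi_n|^2+\frac{C_R}{M^2}.
$$
The right side is independent of $N$ and $t$, and tends to $0$ as $M\to\infty$.

For fixed $n$, the derivatives $\partial_tu^N_n$ are bounded in $L^2(-T,T)$ by (7) and (9). So the functions $u_n^N$ are bounded and equicontinuous. By the Arzelà–Ascoli theorem and the tail bound, $(u^N)$ is relatively compact in $C([-T,T];L^2)$.

Let $u$ be the limit of a subsequence. By (9) and Fatou's lemma,
$$
\int_{-T}^T\|u\|_4^4\,dt\le C_R. \tag{14}
$$
The subsequence converges in $L^2_{t,x}$ and is bounded in $L^4_{t,x}$, so it converges in $L^3_{t,x}$. Along it, $|u^N|^2u^N\to|u|^2u$ in $L^1_{t,x}$. Passing to the limit in each Fourier coefficient of (7) shows that $u$ solves (1), with $u(0)=\varphi$. By uniqueness, the whole sequence converges to $u$.

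Since $T$ is arbitrary, uniqueness gives a solution on $\mathbb R$ and the group property. Continuity of $\Phi_t$ follows from (13) and (14). ∎

This is the flow considered in [OT]. Indeed, solutions in $C(\mathbb R;H^1)$ belong to our uniqueness class. The two flows therefore agree on $H^1$, and by continuity on $L^2$.

**Remark.** The strength of the dispersion enters only through the factor $|\mathbf n|^2$ in (3), whose reciprocal is square summable on $\Gamma\setminus\{0\}$. This factor is absent for the second order NLS, so the argument does not recover that case of [FS].
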